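\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ui}{[0,1]}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[R-trees, homotopies, and a Weierstrass function]{On R-trees, homotopies, and a Weierstrass function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brazas, Conner, Fabel, and Kent proved that any two homotopic paths can be obtained from a single path by deleting one-dimensional backtracking. They deduced that a map of manifolds with unique path lifting is a covering map. Both of their proofs build the single path by an infinite recursion and pass to inverse limits of dendrites. We give a short proof with no recursion and no inverse limit. We glue together the $\bbr$-trees coded by a Weierstrass-type function and by its negative, observe that the result is a compact Hausdorff space in which two geodesics form a circle, and apply the Tietze extension theorem.
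\end{abstract}

\maketitle

\section{Introduction}

Berestovskii and Plaut \cite{BP} showed that every length space is the orbit space of a group acting on an $\bbr$-tree, in such a way that rectifiable paths lift uniquely to the tree. Lifting \emph{all} paths is a much stronger demand. Call $p:E\to X$ a \emph{UPL map} if each path in $X$ has exactly one lift starting at each point over its initial point. Dydak asked whether a UPL map from a path-connected space to the disc $\bbd^2$ must be a homeomorphism (see \cite[Problem 4.6]{BM}). Brazas, Conner, Fabel, and Kent answered this by proving the following.

\begin{theorem}[{\cite[Theorem 1.1, Lemma 1.2, Corollary 1.3]{BCFK}}]\label{thm:upl}
Let $p:E\to X$ be a UPL map.
\begin{enumerate}
\item If $E$ is an $\bbr$-tree (for instance, if $p$ is the orbit map of an action on an $\bbr$-tree) and $p$ is onto, then $\bbd^2$ does not embed in $X$.
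\item If $E$ is path connected and $X$ is first countable, locally path connected, and simply connected, then $p$ is a homeomorphism.
\item If $E$ is locally path connected and $X$ is first countable, locally path connected, and semilocally simply connected, then $p$ is a covering map.
\end{enumerate}
\end{theorem}

All three statements rest on a theorem about backtracking. A path $\alpha:\ui\to X$ is a \emph{geodesic $\bbr$-tree reduction} of a path $\gamma:\ui\to X$ if there are an $\bbr$-tree $T$, a map $f:T\to X$, and paths $c,r:\ui\to T$ such that $r$ is injective, $r(0)=c(0)$, $r(1)=c(1)$, and
\[f\circ c=\gamma,\qquad f\circ r=\alpha.\]
Our purpose is to give a simpler proof of the main theorem of \cite{BCFK}.

\begin{theorem}[{\cite[Theorem 1.4]{BCFK}}]\label{thm:main}
Let $\alpha,\beta:\ui\to X$ be paths in an arbitrary topological space that are homotopic rel.\ endpoints. Then some path $\gamma:\ui\to X$ has both $\alpha$ and $\beta$ as geodesic $\bbr$-tree reductions.
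\end{theorem}

We know of two earlier proofs. The one in \cite{BCFK} repeatedly inserts out-and-back loops into a pair of staggered Cantor paths, reparameterizing at each stage. The same authors later gave a simpler proof \cite{BCFK2}, in which $\gamma$ comes from the Sierpi\'nski--Knopp curve. There, two sequences of simplicial trees, each with maps from the interval and to the plane, are built by subdividing triangles. The inverse limits of the trees are then metrized and the maps are shown to converge. In both proofs, the work lies in growing two trees while forcing two paths in the disc to approach one another.

We write down the two trees at the outset and choose the maps to the disc last. Take the graph of a continuous function $h$. Collapsing the horizontal chords below the graph gives one $\bbr$-tree, and collapsing those above it gives another. If $h$ oscillates enough, then no chord of the first kind shares an endpoint with a chord of the second kind. Both families can then be collapsed at once, and the result is a compact Hausdorff space in which two geodesics, one from each tree, form a circle. Tietze's theorem extends the map given by $\alpha$ and $\beta$ from this circle to the whole space, which proves the theorem. The only estimate is the one in Lemma \ref{lem:h}. In exchange, our path $\gamma$ is not explicit. Nor do we obtain Lipschitz maps on the trees, which play no role in Theorem \ref{thm:main} but are used in \cite{BCFK2} to answer questions of Hambly and Lyons \cite{HL}.

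The ingredients are not new. The coding of trees by functions is standard \cite{DL,HL}, and it appears in \cite[Section 2]{BCFK2}, where it serves to compare two definitions of ``tree-like.'' Gluing two trees along a common parameterization is the operation of \emph{mating}, familiar from complex dynamics \cite{Milnor} and probability \cite{DMS}. In particular, Le Gall and Paulin \cite{LP} glue along two relations, coded by functions, whose nontrivial classes are disjoint. The estimate in Lemma \ref{lem:h} is essentially the one in Weierstrass's proof of nowhere differentiability \cite{W}, and the corresponding property of Brownian paths is due to Dvoretzky, Erd\H{o}s, and Kakutani \cite{DEK}. Our contribution is the observation that mating the trees of $h$ and $-h$ reduces Theorem \ref{thm:main} to Tietze's theorem, with no need to identify the mated space.

\subsection*{Outline of paper}
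Section \ref{sec:coding} recalls the tree coded by a function, and Section \ref{sec:h} introduces $h$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:dydak} deduces Theorem \ref{thm:upl} along the lines of \cite{BCFK}, with the lifting arguments written out. For completeness, the appendix, Section \ref{appendix}, proves the standard Lemma \ref{lem:coding}. No result of \cite{BCFK} or \cite{BCFK2} is used.

\section{$\bbr$-trees coded by functions}\label{sec:coding}

Maps are continuous, and homotopies of paths fix endpoints. An \emph{$\bbr$-tree} is a geodesic metric space in which any two distinct points are joined by exactly one arc. For $s,t\in\ui$, we write $[s,t]$ for the closed interval between $s$ and $t$, in whichever order they occur.

Given a map $g:\ui\to\bbr$, set
\[d_g(s,t)=g(s)+g(t)-2\min_{[s,t]}g.\]
Thus $d_g(s,t)=0$ exactly when $g(s)=g(t)=\min_{[s,t]}g$, that is, when $s$ and $t$ are the ends of a horizontal chord lying weakly below the graph of $g$. The following is well known; see \cite[Theorem 2.1]{DL} or Section \ref{appendix}.

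\begin{lemma}\label{lem:coding}
The function $d_g$ is a continuous pseudometric on $\ui$, and the metric space $T_g$ obtained by identifying points at distance zero is an $\bbr$-tree.
\end{lemma}

The projection $c_g:\ui\to T_g$ is a continuous surjection from a compact space to a Hausdorff space, so it is a quotient map.

\begin{definition}
A point $t\in\ui$ is a \emph{one-sided minimum} of $g$ if $g\geq g(t)$ on $[s,t]$ for some $s\in\ui$ with $s\neq t$. It is a \emph{one-sided maximum} of $g$ if it is a one-sided minimum of $-g$.
\end{definition}

\section{A function of Weierstrass type}\label{sec:h}

Let $\Lambda(x)$ be the distance from $x\in\bbr$ to $2\bbz$. This function is $1$-Lipschitz and takes its maximum value $1$ at the odd integers. Define a map $h:\ui\to\ui$ by
\[h(t)=\sum_{n=0}^{\infty}2^{-n-1}\Lambda(9^nt).\]
We have $h(0)=0$ and $h(1)=1$. The first term of the series is $t/2$, so $0<h<1$ on $(0,1)$. Since $9^n$ is odd, $\Lambda(9^n(1-t))=1-\Lambda(9^nt)$, and hence $h(1-t)=1-h(t)$.

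\begin{lemma}\label{lem:h}
No point of $\ui$ is both a one-sided minimum and a one-sided maximum of $h$.
\end{lemma}

\begin{proof}
The point $0$ is not a one-sided maximum and $1$ is not a one-sided minimum, so let $0<t<1$. Replacing $t$ by $1-t$ if necessary, we may assume that $\Lambda(9^nt)\leq\frac12$ for infinitely many $n$. For such an $n$, let $k$ be the even integer nearest to $9^nt$, and let $s$ be either of the points $(k\pm1)9^{-n}$. These points lie on opposite sides of $t$, satisfy $|s-t|\leq\frac32\,9^{-n}$, and belong to $\ui$ when $n$ is large.

Since $\Lambda(9^ms)=1$ for all $m\geq n$, passing from $t$ to $s$ increases the $n$-th term of the series by at least $2^{-n-2}$ and decreases no later term. Therefore
\[h(s)-h(t)\geq 2^{-n-2}-\sum_{m<n}2^{-m-1}\,9^m\cdot\tfrac32\,9^{-n}
\geq 2^{-n-2}\Big(1-3\sum_{j=1}^{\infty}\big(\tfrac29\big)^j\Big)=\frac{2^{-n-2}}{7}>0.\]
So $h$ exceeds $h(t)$ arbitrarily near $t$ on both sides, and $t$ is not a one-sided maximum.
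\end{proof}

\section{A Proof of the Main Theorem}\label{sec:main}

Let $c_+:\ui\to T_+$ and $c_-:\ui\to T_-$ be the projections onto the trees coded by $h$ and $-h$. Write $s\sim_{\pm}t$ if $c_{\pm}(s)=c_{\pm}(t)$. Either relation implies $h(s)=h(t)$. Moreover, for $s\neq t$,
\begin{equation}\label{eq:chords}
\begin{aligned}
s\sim_+t\ &\Longrightarrow\ \text{$s$ and $t$ are both one-sided minima of $h$},\\
s\sim_-t\ &\Longrightarrow\ \text{$s$ and $t$ are both one-sided maxima of $h$}.
\end{aligned}
\end{equation}
Write $s\sim t$ if $s\sim_+t$ or $s\sim_-t$.

\begin{lemma}\label{lem:Z}
The relation $\sim$ is an equivalence relation, and the quotient $Z=\ui/\mathord{\sim}$ is compact Hausdorff.
\end{lemma}

\begin{proof}
Since $\sim_+$ and $\sim_-$ are equivalence relations, transitivity could fail only if $s\sim_+t\sim_-u$ for some $s\neq t\neq u$. This is impossible by \eqref{eq:chords} and Lemma \ref{lem:h}. The graph of $\sim$ is closed in $\ui^2$, being the union of the zero sets of $d_h$ and $d_{-h}$. Finally, the quotient of a compact Hausdorff space by an equivalence relation with closed graph is compact Hausdorff \cite[Chapter I, \S10.4]{Bourbaki}.
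\end{proof}

Let $q:\ui\to Z$ be the projection. Since $c_{\pm}$ are quotient maps, there are maps $j_{\pm}:T_{\pm}\to Z$ with $j_{\pm}\circ c_{\pm}=q$. For $y\in\ui$, let
\[t_+(y)=\max h^{-1}(y),\qquad t_-(y)=\min h^{-1}(y),\]
and put $r_{\pm}=c_{\pm}\circ t_{\pm}$ and $a_{\pm}=j_{\pm}\circ r_{\pm}=q\circ t_{\pm}$.

\begin{lemma}\label{lem:circle}
The function $r_{\pm}:\ui\to T_{\pm}$ is an isometric embedding with the same endpoints as $c_{\pm}$. The functions $a_+,a_-:\ui\to Z$ are injective paths from $q(0)$ to $q(1)$ whose images meet only at these two points.
\end{lemma}

\begin{proof}
By the intermediate value theorem,
\begin{equation}\label{eq:passage}
h\geq y\ \text{ on }[t_+(y),1]\qquad\text{and}\qquad h\leq y\ \text{ on }[0,t_-(y)].
\end{equation}
So if $y\leq y'$, the minimum of $h$ on $[t_+(y),t_+(y')]$ is $y$, and its maximum on $[t_-(y),t_-(y')]$ is $y'$. In both trees this gives distance $y'-y$ between $r_{\pm}(y)$ and $r_{\pm}(y')$. Since $t_{\pm}(0)=0$ and $t_{\pm}(1)=1$, the first statement follows. In particular, $a_{\pm}$ is a path from $q(0)$ to $q(1)$.

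Equivalent points have the same value of $h$. Hence each $a_{\pm}$ is injective, and $a_+(y)=a_-(y')$ forces $y=y'$. If $0<y<1$, then \eqref{eq:passage} shows that $t_+(y)$ is a one-sided minimum and $t_-(y)$ is a one-sided maximum. By Lemma \ref{lem:h} and \eqref{eq:chords}, these two points are distinct and are related by neither $\sim_+$ nor $\sim_-$. Thus $a_+(y)\neq a_-(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $\bbd^2$ as the closed unit disc in $\mathbb{C}$. A homotopy from $\alpha$ to $\beta$ is constant on two opposite sides of the square. Collapsing each of these sides gives a map $H:\bbd^2\to X$ with
\[H(e^{i\pi y})=\alpha(y)\quad\text{and}\quad H(e^{-i\pi y})=\beta(y)\qquad\text{for all }y\in\ui.\]
By Lemmas \ref{lem:Z} and \ref{lem:circle}, the paths $a_{\pm}$ are embeddings, and the rule $a_{\pm}(y)\mapsto e^{\pm i\pi y}$ defines a map from the closed subset $a_+(\ui)\cup a_-(\ui)$ of $Z$ to $\bbd^2$. Tietze's theorem says that a map from a closed subset of a normal space to $\ui$ extends to the whole space. Since $Z$ is normal and $\bbd^2$ is homeomorphic to $\ui^2$, our map extends to a map $\psi:Z\to\bbd^2$.

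Set $\gamma=H\circ\psi\circ q$ and $f_{\pm}=H\circ\psi\circ j_{\pm}:T_{\pm}\to X$. Then
\[f_+\circ c_+=\gamma=f_-\circ c_-,\qquad f_+\circ r_+=\alpha,\qquad f_-\circ r_-=\beta.\]
As $r_{\pm}$ is an injective path with the same endpoints as $c_{\pm}$, both $\alpha$ and $\beta$ are geodesic $\bbr$-tree reductions of $\gamma$.
\end{proof}

\begin{remark}
Some roughness of $h$ is essential. If a level set $h^{-1}(y)$ were finite, consecutive points in it would be related by $\sim_+$ or $\sim_-$. A finite chain of chords would then identify $a_-(y)$ with $a_+(y)$ and pinch the circle.
\end{remark}

\section{Dydak's Problem}\label{sec:dydak}

In this section $p:E\to X$ is a UPL map. We assume no separation axioms.

\begin{lemma}\label{lem:treelift}
Let $T$ be an $\bbr$-tree, $x_0\in T$, and $f:T\to X$ a map. For each $e_0\in p^{-1}(f(x_0))$ there is a map $F:T\to E$ with $p\circ F=f$ and $F(x_0)=e_0$.
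\end{lemma}

\begin{proof}
Lift $f$ along the geodesic from $x_0$ to $x$, starting at $e_0$, and let $F(x)$ be the terminal point. By uniqueness of lifts, $F$ is continuous on every geodesic segment issuing from $x_0$. Any segment lies in the union of two of these, so $F$ is continuous on every segment.

Suppose $x_n\to x$ in $T$. Let $\sigma$ be the path with $\sigma(1)=x$ that runs along the geodesic from $x$ to $x_n$ and back during $[1-\frac1n,1-\frac1{n+1}]$. Let $\wt\sigma$ be the lift of $f\circ\sigma$ starting at $F(x)$, and put $e=\wt\sigma(1)$. By uniqueness, $\wt\sigma=F\circ\sigma$ on $[0,1)$. Hence $F(x_n)\to e$, and every neighborhood of $e$ contains $F(x)$. The function equal to $F(x)$ on $[0,1)$ and to $e$ at $1$ is therefore continuous. It lifts a constant path, so $e=F(x)$. Thus $F$ is continuous.
\end{proof}

\begin{proposition}\label{prop:sheets}
Let $U$ be a first countable, path-connected, locally path-connected subspace of $X$ whose loops are all null-homotopic in $X$. Then $p$ maps each path component $V$ of $p^{-1}(U)$ homeomorphically onto $U$.
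\end{proposition}

\begin{proof}
By Lemma \ref{lem:treelift}, if $\alpha$ is a geodesic $\bbr$-tree reduction of $\gamma$, then their lifts from a common point have the form $F\circ r$ and $F\circ c$, and so they end at a common point. By Theorem \ref{thm:main}, the same holds for the lifts of any two homotopic paths.

A path in $V$ between two points of one fiber projects to a null-homotopic loop, so it is closed. Thus $p|_V$ is injective. Lifting paths in $U$ shows that $p(V)=U$, and that the inverse $S:U\to V$ carries each path in $U$ to a path in $V$.

Suppose $S$ is discontinuous at $x$. Take a base $U_1\supseteq U_2\supseteq\cdots$ of path-connected neighborhoods of $x$ in $U$. There are points $x_n\in U_n$ such that all the $S(x_n)$ avoid some neighborhood of $S(x)$. Joining $x_{n+1}$ to $x_n$ within $U_n$ gives a path $\sigma$ with $\sigma(\frac1n)=x_n$ and $\sigma(0)=x$. Then $S\circ\sigma$ is discontinuous, a contradiction.
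\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upl}]
We apply Proposition \ref{prop:sheets} three times. For (1), a disc $U\subseteq X$ would give a disc $V\subseteq E$, but an $\bbr$-tree contains no simple closed curve. For (2), take $U=X$. For (3), every point of $X$ has an open neighborhood $U$ as in the proposition. The path components of $p^{-1}(U)$ are open because $E$ is locally path connected, so $U$ is evenly covered. (As usual, empty fibers are allowed; there are none if $X$ is connected and $E\neq\emptyset$.)
\end{proof}

\section{Appendix: A Proof of Lemma \ref{lem:coding}}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem:coding}]
Write $d=d_g$, $c=c_g$, and $m(s,t)=\min_{[s,t]}g$. The function $m$ is continuous, and since $[s,t]\subseteq[s,u]\cup[u,t]$,
\begin{equation}\label{eq:ultra}
m(s,t)\geq\min\{m(s,u),m(u,t)\}.
\end{equation}
The larger of the two terms on the right is at most $g(u)$. Hence $m(s,t)+g(u)\geq m(s,u)+m(u,t)$, which is the triangle inequality for $d$. Since $|g(s)-g(t)|\leq d(s,t)$, the functions $g$ and $m$ descend to continuous functions on $T_g$ and $T_g\times T_g$, which we denote by the same letters.

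Fix $s,t$ with $c(s)\neq c(t)$, and choose $u\in[s,t]$ with $g(u)=m(s,t)$. For $g(u)\leq y\leq g(t)$, let $t_y$ be the point of $[u,t]\cap g^{-1}(y)$ nearest to $t$. Then $g\geq y$ on $[t_y,t]$, so $d(t_y,t_{y'})=|y-y'|$, and $y\mapsto c(t_y)$ is a geodesic from $c(u)$ to $c(t)$. In the same way we get a geodesic from $c(u)$ to $c(s)$. Since $d(s,t)=d(s,u)+d(u,t)$, their union $A$ is a geodesic segment from $c(s)$ to $c(t)$.

Let $g(u)<y<g(t)$. The open set $W=\{x\in T_g\mid m(x,c(t))>y\}$ contains $c(t)$ but not $c(s)$. Suppose $x\in\partial W$, so that $m(x,c(t))=y$ and $g(x)\geq y$. For every $x'\in W$, inequality \eqref{eq:ultra} forces $m(x,x')\leq y$, and letting $x'\to x$ gives $g(x)=y$. By \eqref{eq:ultra} again, $m(x,c(t_y))\geq y$, and so $x=c(t_y)$. Thus every arc from $c(s)$ to $c(t)$ passes through $c(t_y)$.

The same argument applies to the other half of $A$. So every arc from $c(s)$ to $c(t)$ contains a dense subset of $A$, and hence contains $A$. Having the same endpoints, it equals $A$.
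\end{proof}

\end{document}
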